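# The Dembélé–Diamond–Roberts formula in arbitrary Hodge–Tate weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K/\mathbf Q_p$ be unramified and let $\eta$ be a crystalline character of $G_K$ with reduction $\chi$. Calegari, Emerton, Gee and Mavrides computed the subspace of $H^1(G_K,\chi)$ coming from crystalline extensions when the Hodge–Tate weights of $\eta$ have absolute value between $1$ and $p$. For $p\ge5$ and generic $\chi$ we remove every restriction on the weights. The subspace is always given by an explicit finite linear system. Outside an explicit set of "resonant" weights it has a closed formula, whose index set differs in general from the known one. For some resonant weights it is not spanned by Artin–Hasse basis vectors.

## 1. Introduction

### 1.1. Known results

Let $E/\mathbf Q_p$ be a sufficiently large finite extension, with integers $\mathcal O$, uniformizer $\varpi$, residue field $\mathbf F$, and valuation normalized by $\operatorname{val}(p)=1$. For a crystalline character $\eta:G_K\to\mathcal O^\times$ with reduction $\chi$, put
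$$L(\eta)=\operatorname{im}\big(H^1_f(G_K,\mathcal O(\eta))\to H^1(G_K,\mathbf F(\chi))\big).$$
An extension of $\bar\eta_2$ by $\bar\eta_1$ lifts to a crystalline extension of $\eta_2$ by $\eta_1$ exactly when its class lies in $L(\eta_1/\eta_2)$.

Buzzard, Diamond and Jarvis [BDJ] defined Serre weights using these spaces, for $K$ unramified and labelled weights $k_i$ with $1\le|k_i|\le p$. The following is known.

- Chang and Diamond [CD] studied these spaces with $(\varphi,\Gamma)$-modules. Dembélé, Diamond and Roberts [DDR] constructed a basis $(c_j)$ of $H^1(G_K,\chi)$ and conjectured which basis vectors span the space attached to a Serre weight. Calegari, Emerton, Gee and Mavrides [CEGM] proved this. For generic $\chi$ the result is $L(\eta)=\langle c_j:k_j\ge1\rangle$.
- Steinmetz [St] extended the theorem to ramified $K$, and Bartlett and Steinmetz [BS] gave a Kummer-theoretic version. Both treat only the Hodge types of Serre weights, so all weights have absolute value at most $p$. Like [CEGM], they rest on structure theorems of Gee, Liu and Savitt that need this bound.
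- For unbounded weights of mixed sign, the only result I know that locates $L(\eta)$ is the local sign decomposition of Burungale, Kobayashi, Nakamura and Ota [BKNO]. It applies to quadratic $K$ and conjugate symplectic self-dual $\eta$, so to weights $(k,1-k)$. Min's congruence theorems [Mi] allow all weights, but they compare representations of equal weights and do not compute $L(\eta)$.

We compute $L(\eta)$ for **every** crystalline lift $\eta$ of a generic $\chi$, over every unramified $K$. We do not treat ramified $K$ or non-generic $\chi$.

### 1.2. Notation

Let $p\ge5$, and let $K$ be unramified of degree $f$ with residue field $\mathbf k$. We assume $\sqrt p\in E$, which is harmless. As in [CEGM], index the embeddings $\sigma_i:\mathbf k\to\mathbf F$ by $i\in\mathbf Z/f$ so that $\sigma_{i+1}^p=\sigma_i$, and let $\omega_i$ be the corresponding fundamental characters. The cyclotomic character has weight $1$. Throughout, $\chi$ is *generic*:
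$$\chi|_{I_K}=\prod_i\omega_i^{a_i},\qquad 2\le a_i\le p-2 .$$

Let $k_i\in\mathbf Z$ be the $\sigma_i$-weight of $\eta$. Choose bases $d_i$ of the $\sigma_i$-components of $D_{\rm cris}(\eta)$. Then $\varphi(d_i)=\alpha_ip^{-k_i}d_{i+1}$ with $\alpha_i\in\mathcal O^\times$. Define rational numbers by the real series
$$\tau_i=\sum_{n\ge0}k_{i+n}p^{-n-1},\qquad \theta_i=\sum_{n\ge0}a_{i+n}p^{-n-1}\in\Big[\tfrac2{p-1},\tfrac{p-2}{p-1}\Big],$$
and put $n_i=(p^f-1)\theta_i$. Since $\chi|_{I_K}=\omega_{i-1}^{n_i}=\omega_{i-1}^{(p^f-1)\tau_i}$, the number
$$b_i:=\tau_i-\theta_i=\lfloor\tau_i\rfloor$$
is an integer, and
$$k_i=a_i+pb_i-b_{i+1}.\tag{1}$$
Every $b\in\mathbf Z^f$ occurs for some lift of $\chi$.

We recall the basis of [DDR, §5]. Let $M=K'(\pi_M)$, where $\pi_M^{p^f-1}=-p$ and $K'/K$ is unramified of degree prime to $p$, chosen so that $\chi|_{G_M}=1$. Let $l$ be the residue field of $M$. For $y\in\mathfrak m_M$ the Artin–Hasse exponential gives a linear map
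$$\mathrm{AH}_y:l\otimes\mathbf F\to M^\times\otimes\mathbf F,\qquad c\otimes c'\mapsto \mathrm{AH}([c]y)\otimes c'.$$
Up to a scalar there is a unique nonzero $\ell_j\in l\otimes_{\mathbf k,\sigma_{j-1}}\mathbf F$ such that $\operatorname{Gal}(M/K)$ acts on $\ell_j\pi_M^{n_j}$ through $\chi$. The elements $\mathfrak u_j=\mathrm{AH}_{\pi_M^{n_j}}(\ell_j)$ form a basis of the $\chi$-eigenspace $U_\chi$ of $M^\times\otimes\mathbf F$. Class field theory identifies $H^1(G_K,\chi)$ with the dual of $U_\chi$, and $(c_j)$ is the dual basis.

We scale the $\ell_j$ so that $\varphi(\ell_j)=\bar\alpha_j^{-1}\ell_{j+1}$, where $\varphi$ is the Frobenius of $l$. The proof of Proposition 4.2 shows that this is possible. It fixes $(c_j)$ up to a common scalar.

### 1.3. New results

Let $\mathcal V$ be the $E$-vector space of families $(s_i(m),\rho_i)$, for $i\in\mathbf Z/f$ and $m\in\mathbf Z$, with the following properties.

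- Each $s_i(m)$ lies in $E$.
- Each $\rho_i\in E(z)$ has degree (numerator minus denominator) at most $b_{i+1}-b_i$. Its poles are simple and lie at integers $m$ with $(p-1)m<k_i$.
- For all $i$ and $m$, writing $\kappa=k_i-(p-1)m$,

$$
\begin{aligned}
\alpha_ip^{-\kappa}s_i(m)=p^{-1}s_{i+1}(m)&=(-1)^{\kappa-1}(\kappa-1)!\,\operatorname{Res}_{z=m}\rho_i&&\text{if }\kappa\ge1,\\
s_{i+1}(m)-\alpha_ip^{-\kappa}s_i(m)&=\rho_i(m)/(-\kappa)!&&\text{if }\kappa\le0.
\end{aligned}\tag{2}
$$

This is a finite linear system. Indeed, by genericity the $f$ numbers $\kappa$ attached to a given $m$ are neither all $1$ nor all $0$. So (2) forces $s(m)=0$ when $(p-1)m<\min k_i$, and it merely defines $s(m)$ when $(p-1)m\ge\max k_i$.

Let $\mathcal V_0\subset\mathcal V$ be the subspace on which $s_i(0)=0$ for all $i$.

**Theorem A (all weights).** *The map $\Phi:\mathcal V\to E^f$, $(s,\rho)\mapsto(s_j(b_j+1))_j$, is an isomorphism, and*
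$$L(\eta)=\Big\{\sum_j\bar\xi_jc_j\ :\ \xi\in\mathcal O^f\cap\Phi(\mathcal V_0)\Big\}.$$

To state the closed formula, let $J=\{i:k_i\ge1\}$ and define $J^*$ by
$$\mathbf 1_{j\in J^*}=\mathbf 1_{k_{j-1}\ge1}+\mathbf 1_{b_j\ge0}-\mathbf 1_{b_{j-1}\ge0}.$$
By (1) the right side is $0$ or $1$, and summing over $j$ gives $|J^*|=|J|$. Put
$$w_i(m)=\begin{cases}(p-1)(b_i-m)+a_i-1&\text{if }m\le b_i,\\ (p-1)(m-b_i)-a_i&\text{if }m>b_i.\end{cases}$$
Call $\eta$ *non-resonant* if $\operatorname{val}(m)<w_i(m)$ for all $i$ and all integers $m\neq0$. Finally let $\delta=\min_i\min(a_i,p-a_i)$, so that $\delta\ge2$.

**Theorem B (closed formula).** *If $\eta$ is non-resonant, then $L(\eta)=\langle c_j:j\in J^*\rangle$. Moreover:*

1. *If $|k_i|\le(p-1)(p^{\delta-1}-1)$ for all $i$, then $\eta$ is non-resonant.*
2. *The resonant $b\in\mathbf Z^f$ have upper density less than $3fp^{1-\delta}$.*
3. *If $|k_i|\le p$ for all $i$, then $\eta$ is non-resonant and $J^*=J$.*

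Part 3 recovers the generic case of [CEGM]. In general $J^*\ne J$. For example, take $p=7$, $f=2$ and $a=(3,3)$, so that part 1 covers $|k_i|\le288$. The weights $(4,-4)$ give $L(\eta)=\mathbf Fc_0$. The weights $(31,-1)$ have the same signs but give $L(\eta)=\mathbf Fc_1$.

**Theorem C (sharpness).** *Let $f\ge2$. Every generic $\chi$ has a crystalline lift $\eta$ with $\max|k_i|=p^{p-a_1}+1$ such that $L(\eta)=\mathbf F(c_1+Ac_2)$ for some $A\in\mathbf F^\times$.*

So no formula of the shape in [DDR] can hold in all weights. When $\delta=p-a_1$, the bound in Theorem B(1) cannot be raised to $p^\delta+1$.

**Method.** We use the cyclotomic tower in place of Kisin modules. The Coleman series of §4 are those of Lei, Loeffler and Zerbes [LLZ], and the conditions of §5 are a form of the interpolation conditions they obtain from Perrin-Riou's regulator. The use of Schmid's formula in §4 follows [CEGM]. The main new step is to normalize the Coleman series so that their residues are binomial coefficients times quantities controlled by a Gauss norm estimate (§3 and §6). The resulting bounds are uniform in the weights.

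## 2. The $(\varphi,\Gamma)$-module of $\eta$

Write $\Gamma_K=\operatorname{Gal}(K(\mu_{p^\infty})/K)=\Delta\times\gamma^{\mathbf Z_p}$, where $\Delta\cong\mu_{p-1}$ and $\gamma$ has cyclotomic character $1+p$. Put $X=\gamma-1$ and $\Lambda=\mathcal O[[X]]$. Let $\pi$ be the usual variable, let $t=\log(1+\pi)$, and let $\psi$ be the usual left inverse of $\varphi$.

By Lubin–Tate theory there is $Z\in\pi+\pi^2\mathbf Z_p[[\pi]]$ with $\varphi(Z)=Z^p+pZ$, on which $\zeta\in\Delta$ acts by $Z\mapsto\zeta Z$. Put $u=Z^{p-1}$ and $q=\varphi(Z)/Z=u+p$. The products
$$t/Z=\prod_{n\ge0}\varphi^n(q/p),\qquad\lambda_i:=\prod_{n\ge0}\varphi^n(q/p)^{k_{i-1-n}}$$
lie in the group $\mathcal U=1+(u/p)\mathbf Z_p[[u/p]]$. From the first of them we also get
$$\mathcal U=1+(t^{p-1}/p)\,\mathbf Z_p[[t^{p-1}/p]].\tag{3}$$

Let $e_i=\lambda_id_i$ and $\mathbf N=\bigoplus_i\mathcal O[[Z]]e_i$. Then
$$\varphi(e_i)=\alpha_iq^{-k_i}e_{i+1}.$$
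The $e_i$ are fixed by $\Delta$. Since $\gamma(q)/q\in1+u\mathbf Z_p[[u]]$, we have $\gamma(e_i)\in(1+u\mathbf Z_p[[u]])e_i$. So $\mathbf N$ is a Wach module, and the filtered $\varphi$-module $(\mathbf N/Z\mathbf N)[1/p]$ is $D_{\rm cris}(\eta)$. By Berger's equivalence [Be2, §III.4], $\mathbf N$ is the Wach module of $T=\mathcal O(\eta)$.

Let $\mathbf D=\bigoplus_i\mathbf D_i$ be the étale $(\varphi,\Gamma_K)$-module of $T$, and put $\mathbf M=(\mathbf D^{\psi=1})^\Delta$.

Genericity gives $H^0(G_K,\chi)=H^2(G_K,\chi)=0$. Hence $H^1(G_K,T)$ is free of rank $f$, with reduction $H^1(G_K,\chi)$. The submodule $H^1_f$ is saturated, and it has rank $|J|$ by the Bloch–Kato dimension formula. Therefore
$$\dim L(\eta)=|J|.\tag{4}$$

We use two standard facts.

**(F1)** [Be1, Theorem A.3]. If $V$ is a crystalline representation of $G_K$ with Wach module $\mathbf N(V)$, then $\mathbf D(V)^{\psi=1}\subset\pi^{-h}\mathbf N(V)$ for some $h$.

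**(F2)** [CC, §§I.5, II.3]. The operator $\gamma-1$ is bijective on $\mathbf D^{\psi=0}$, and also modulo $\varpi$. For $x\in\mathbf M$, let $x'\in\mathbf D^{\psi=0}$ solve $(\gamma-1)x'=(\varphi-1)x$. Let $\operatorname{cl}(x)\in H^1(G_K,T)$ be the class of the extension obtained by adjoining a $\Delta$-invariant vector $\tilde e$ with
$$\varphi\tilde e=\tilde e+x',\qquad\gamma\tilde e=\tilde e+x.$$
The cokernel of $\operatorname{cl}$ embeds in $\mathbf D^\Delta/(\psi-1)$, which is $H^2_{\rm Iw}$ of $T$ over the cyclotomic $\mathbf Z_p$-extension.

This last module has coinvariants $H^2(G_K,T)=0$, so it vanishes. Thus $\operatorname{cl}$ is surjective.

Fix an integer $h$ such that $\mathbf M\subset Z^{-h}\mathbf N$, and such that $h\ge-k_i$ and $h\ge-(p-1)b_i$ for all $i$. For $x\in\mathbf M$ write
$$x=\sum_ix_ie_i,\qquad x_i=\sum_nx_{i,n}u^n,\qquad x_ie_i=\sum_ms_i(m)\,t^{(p-1)m}d_i .$$
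The last formula defines numbers $s_i(m)\in E$. They vanish for $(p-1)m<-h$.

**Lemma 2.1.** *If $\operatorname{cl}(x)\in H^1_f$, then $s_i(0)=0$ for all $i$.*

*Proof.* Let $V'$ be the crystalline extension with class $\operatorname{cl}(x)$. Since $\psi x'=0$, we have $\psi\tilde e=\tilde e$. By (F1), $\tilde e$ lies in
$$K((t))\otimes\mathbf N(V')=K((t))\otimes_KD_{\rm cris}(V').$$
There $\gamma$ acts trivially on the coefficient of $t^0$. So this coefficient vanishes for $x=(\gamma-1)\tilde e$. ∎

## 3. A growth estimate

For $r>0$ let $\nu_r$ be the Gauss valuation
$$\nu_r\Big(\sum g_nZ^n\Big)=\min_n\Big(\operatorname{val}(g_n)+\frac{nr}{p-1}\Big),$$
extended to the fraction field of $\mathcal O[[Z]]$. Then $\nu_r(u)=r$, and $\nu_r(q)=r$ if $r\le1$.

**Lemma 3.1.** *For $0<r\le1$ and $g\in\mathcal O[[Z]][1/\varphi(Z)]$ we have $\nu_{pr}(\psi g)\ge\nu_r(g)-r$.*

*Proof.* We have $\psi(\varphi(Z)^{-1}g)=Z^{-1}\psi(g)$ and $\nu_r(\varphi(Z))=\nu_{pr}(Z)$. So we may assume $g\in\mathcal O[[Z]]$. By linearity and continuity we may then assume $g=Z^n$ with $n\ge0$.

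For $n\le p-1$ the right side is at most $0$, so the claim holds. The other cases follow by induction from
$$\psi(Z^{n+p})=Z\psi(Z^n)-p\,\psi(Z^{n+1}),$$
using $r\le1$ for the second term. ∎

**Proposition 3.2.** *Let $x\in\mathbf M$. Then $\bar x_i\in u^{b_i+1}\mathbf F[[u]]$, and for all $m$*
$$\operatorname{val}s_i(m)\ge b_i-m+1,\qquad\operatorname{val}s_i(m)\ge p(b_i-m)+a_i.\tag{5}$$
*Moreover $s_i(b_i+1)$ reduces to $\xi_i(x):=\bar x_{i,b_i+1}$.*

*Proof.* The equation $\psi x=x$ says $x_i=\alpha_i^{-1}\psi(q^{k_i}x_{i+1})$. Put $f_i=u^{-b_i}x_i$. Lemma 3.1 and (1) give
$$\nu_{pr}(f_i)\ge\nu_r(f_{i+1})+r(a_i-1)\qquad(0<r\le1).\tag{6}$$
Hence $\nu_1(f_i)\ge\nu_{p^{-n}}(f_{i+n})$ for all $n$. The $f_j$ have integral coefficients and poles of finite order, so letting $n\to\infty$ gives $\nu_1(f_i)\ge0$.

Now (6) gives $\nu_p(f_i)\ge1$. So for $n\le0$ the coefficient of $u^n$ in $f_i$ has valuation at least $1-pn$. This proves the first claim and shows that $\nu_1(f_i)\ge1$. Applying (6) again gives $\nu_p(f_i)\ge a_i$. Therefore
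$$\operatorname{val}x_{i,n}\ge b_i-n+1,\qquad\operatorname{val}x_{i,n}\ge p(b_i-n)+a_i.$$

Since $u^n\lambda_i\in t^{(p-1)n}\,\mathcal U$, equation (3) gives
$$s_i(m)\in x_{i,m}+\sum_{n<m}p^{n-m}x_{i,n}\mathbf Z_p .$$
This implies (5). For $m=b_i+1$, the term indexed by $n<m$ has valuation at least $(p-1)(b_i-n)+a_i-1>0$. This proves the last claim. ∎

## 4. Coleman series and Artin–Hasse coordinates

The module $\mathbf D_{i+1}$ is the direct sum of $\varphi(\mathbf D_i)$ and the $p-1$ conjugates of $(1+\pi)\varphi(\mathbf D_i)$ under $\Delta$. For $x\in\mathbf M$, let $G_i$ be the component of $x_{i+1}e_{i+1}$ in $(1+\pi)\varphi(\mathbf D_i)$. Since $x$ is $\Delta$-invariant and $\psi x=x$,
$$((1-\varphi)x)_{i+1}=\operatorname{Tr}_\Delta G_i.\tag{7}$$

Write $x_{i+1}e_{i+1}=F(\pi)\,\varphi(Z^{-h}e_i)$. Then $F=\alpha_i^{-1}q^{k_i+h}Z^hx_{i+1}$ lies in $q^{k_i+h}\mathcal O[[\pi]]$. Hence $G_i\in(1+\pi)\varphi(Z^{-h}\mathcal O[[Z]]e_i)$, and
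$$G_i=\frac1p\sum_{\zeta^p=1}\zeta^{-1}F(\zeta(1+\pi)-1)\cdot\varphi(Z^{-h}e_i).$$
For $\zeta\ne1$ the series $q$ vanishes at $\pi=\zeta-1$. Expanding in $t$, we get
$$G_i\equiv p^{-1}x_{i+1}e_{i+1}\pmod{t^{k_i}E[[t]]\,d_{i+1}}.\tag{8}$$

Next, we have
$$X\cdot(1+\pi)\varphi(ge_i)=(1+\pi)\varphi\big((1+\pi)\gamma(ge_i)-ge_i\big).$$
Both $\gamma(Z)/Z$ and $\gamma(e_i)/e_i$ are $1$ modulo $(p,u)$. So modulo $\varpi$, the operator $X$ multiplies the leading term of $g$ by $Z$. It follows that $(1+\pi)\varphi(Z^{-h}\mathcal O[[Z]]e_i)$ is free over $\Lambda$ on $(1+\pi)\varphi(Z^{-h}e_i)$. Define $C_i\in\Lambda$ by
$$G_i=C_i(X)\cdot(1+\pi)\varphi(Z^{-h}e_i),$$
and put
$$h_i=h+(p-1)b_i+a_i=h+k_i+b_{i+1}-b_i\ge2.$$

**Lemma 4.1.** *The series $\bar C_i$ is divisible by $X^{h_i}$. Its coefficient of $X^{h_i}$ is $\xi_{i+1}(x)$ times a nonzero constant independent of $x$. Moreover*
$$\bar x'_{i+1}\in\big(a_i^{-1}\xi_{i+1}(x)+u\mathbf F[[u]]\big)\,u^{b_{i+1}}e_{i+1},$$
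*where $x'_{i+1}$ is the component of $x'$ in $\mathbf D_{i+1}$.*

*Proof.* Work modulo $\varpi$, and put $\langle n\rangle=\operatorname{Tr}_\Delta\big((1+\pi)\varphi(Z^ne_i)\big)$. We have $1+\pi\equiv\sum_{r<p}Z^r/r!$ modulo $Z^p$. So $\langle n\rangle$ has leading term
$$-Z^{pn+r}\varphi(e_i)/r!,\qquad\text{where }0\le r\le p-2\text{ and } r\equiv-n \pmod{p-1}.$$
The order of this term increases strictly with $n$.

Take $n=h_i-h=(p-1)b_i+a_i$. By (1) and $a_i\ge2$, the leading terms of $\langle n\rangle$ and $\langle n-1\rangle$ are respectively
$$\frac{-\bar\alpha_i}{(p-1-a_i)!}\,u^{b_{i+1}+1}e_{i+1},\qquad\frac{-\bar\alpha_i}{(p-a_i)!}\,u^{b_{i+1}}e_{i+1}.$$

The coefficient of $e_{i+1}$ in $\varphi(\bar x_ie_i)$ has $u$-order at least $b_{i+1}+p-a_i\ge b_{i+1}+2$. Hence (7) reduces to $\xi_{i+1}u^{b_{i+1}+1}e_{i+1}$ plus higher terms. This proves the claims about $\bar C_i$.

Finally, $\bar x'_{i+1}=-(\bar C_i/X)\langle-h\rangle$. It therefore has $u$-order at least $b_{i+1}$, and its coefficient of $u^{b_{i+1}}e_{i+1}$ is $-\xi_{i+1}/(p-a_i)=\xi_{i+1}/a_i$. ∎

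**Proposition 4.2.** *Up to a nonzero scalar independent of $x$, the reduction of $\operatorname{cl}(x)$ is $\sum_j\xi_j(x)c_j$.*

*Proof.* **The field of norms.** The field of norms of $M(\mu_{p^\infty})/M$ is $l((v))$, where $v^{(p^f-1)/(p-1)}=Z$. Let $\operatorname{pr}:l((v))^\times\to M^\times$ be the projection to the bottom layer. We choose the roots of unity and $v$ so that $\operatorname{pr}(v)=\pi_M$. Since $M$ is the layer $M(\mu_p)$, we have $\operatorname{pr}(c)=[c^{1/p}]$ for $c\in l^\times$.

We use two results of Wintenberger [Wi, §§2.2–2.3, 3.2]. First, $\operatorname{pr}$ is compatible with the reciprocity maps. Second, it induces a ring homomorphism $l[[v]]\to\mathcal O_M/\pi_M^r$ with $r=\lceil(p-1)\iota/p\rceil$, where $\iota$ is the first ramification break of the tower. Here $\iota=p^f-1$. As $\theta_j\le\frac{p-2}{p-1}<\frac{p-1}p$, we have $n_j<r\le p^f-1$.

**Lifting $\mathfrak u_j$.** View $\operatorname{Gal}(M/K)$ as the prime-to-$p$ part of $\operatorname{Gal}(M(\mu_{p^\infty})/K)$. The vector $\bar e_j$ is a $\operatorname{Gal}(M/K)$-invariant element of $l((v))\otimes\mathbf F(\chi)$. Write $\bar e_j=\beta_jv^{-(p^f-1)\tau_j}$. Then $\varphi(\beta_j)=\bar\alpha_j\beta_{j+1}$. Being an eigenvector of $\varphi^f$, the series $\beta_j$ is a constant, and it is a unit of $l\otimes_{\mathbf k,\sigma_j}\mathbf F$.

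The group $\operatorname{Gal}(M/K)$ acts on $\beta_j^{-1}v^{n_j}$ through $\chi$. We may therefore take $\ell_j=\varphi^{-1}(\beta_j^{-1})$, and these elements have the normalization of §1.2.

Put $\tilde{\mathfrak u}_j=\mathrm{AH}_{v^{n_j}}(\beta_j^{-1})\in l((v))^\times\otimes\mathbf F$. Then $\operatorname{pr}(\tilde{\mathfrak u}_j)$ lies in $U_\chi$, and it has the same image as $\mathfrak u_j$ in $(\mathcal O_M/\pi_M^r)^\times\otimes\mathbf F$. The Artin–Hasse exponential identifies this last group with
$$\bigoplus_{0<n<r,\ p\nmid n}l\otimes\mathbf F .$$
We have $n_j\equiv a_{j-1}\not\equiv0\pmod p$, and the $\ell_j$ lie in distinct factors of $l\otimes\mathbf F$. So the images of the $\mathfrak u_j$ are linearly independent, and $U_\chi$ injects into this group. Hence $\operatorname{pr}(\tilde{\mathfrak u}_j)=\mathfrak u_j$.

**The pairing.** On $G_{l((v))}$, the reduction of $\operatorname{cl}(x)$ is the Artin–Schreier character of $-\bar x'$. By Schmid's formula [CEGM, §3.2], its value on $\tilde{\mathfrak u}_j$ is, up to a universal sign,
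$$\operatorname{Tr}_{l\otimes\mathbf F/\mathbf F}\operatorname{Res}\big(\bar x'\,\mathrm{dlog}\,\tilde{\mathfrak u}_j\big),\qquad\text{where}\quad \mathrm{dlog}\,\tilde{\mathfrak u}_j=n_j\sum_{m\ge0}\varphi^m(\beta_j^{-1})v^{p^mn_j}\frac{dv}v .$$
By Lemma 4.1, $\bar x'$ equals $\sum_ia_{i-1}^{-1}\xi_i\beta_iv^{-n_i}$ plus positive powers of $v$. Only the term with $m=0$ and $i=j$ contributes to the residue. The value is therefore $[l:\mathbf k]\,\xi_j(x)$, and $[l:\mathbf k]$ is prime to $p$. ∎

## 5. Interpolation

Let $\mathcal A=\mathcal O\langle\sqrt p\,z\rangle$ be the ring of analytic functions bounded by $1$ on the disc $\operatorname{val}(z)\ge-1/2$. For $g\in\mathcal A$ and $m\in\mathbf Z$,
$$\frac{g(z)-g(m)}{z-m}\in\sqrt p\,\mathcal A.\tag{9}$$

Map $\Lambda$ to $\mathcal A$ by $X\mapsto(1+p)^{(p-1)z}-1$, and put $X_n=(1+p)^n-1$. Since $1/2>1/(p-1)$, the exponential series gives
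$$X-X_n\in p\big((p-1)z-n\big)(1+\varpi\mathcal A).\tag{10}$$
In particular $X\in\varpi\mathcal A$.

An *analytic solution* is a family $(s,\rho)$ as in §1.3, except that each $\rho_i$ is a meromorphic function on the disc and no degree condition is imposed. Analytic solutions form an $\mathcal A$-module under $g\cdot(s,\rho)=(g(m)s_i(m),\,g\rho_i)$. For any family $s$ put
$$S_i(m)=s_{i+1}(m)-\alpha_ip^{(p-1)m-k_i}s_i(m).$$

**Proposition 5.1.** *There are $U_i\in1+\varpi\mathcal A$ such that, for every $x\in\mathbf M$, the numbers $s_i(m)$ and the functions*
$$\rho_i=\frac{(p-1)\,\alpha_i\,p^{-k_i-h}\,C_i(X)\,U_i(z)}{\prod_{n=-h}^{k_i-1}\big((p-1)z-n\big)}$$
*form an analytic solution. Moreover $C_i(X_n)=0$ whenever $-h\le n<k_i$ and $(p-1)\nmid n$.*

*Proof.* By (3) we can write $(t/Z)^h\lambda_i=\sum_jg_j(t^{p-1}/p)^j$ with $g_j\in\mathbf Z_p$ and $g_0=1$. Then
$$(1+\pi)\varphi(Z^{-h}e_i)=\alpha_ip^{-k_i-h}\,t^{-h}\exp(t)\sum_jg_jp^{(p-2)j}t^{(p-1)j}\,d_{i+1}.$$
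Define
$$U_i(z)=\sum_jg_jp^{(p-2)j}\prod_{0\le c<(p-1)j}\big((p-1)z+h-c\big).$$
The $j$th term lies in $p^{(p-3)j/2}\mathcal A$, so $U_i\in1+\varpi\mathcal A$.

The operator $\gamma$ multiplies the coefficient of $t^n$ by $(1+p)^n$. So for $n\ge-h$, the coefficient of $t^nd_{i+1}$ in $G_i$ is
$$[t^n]G_i=\alpha_ip^{-k_i-h}\,C_i(X_n)\,U_i\big(\tfrac n{p-1}\big)\big/(n+h)!.\tag{11}$$
If $n<k_i$ and $(p-1)\nmid n$, this vanishes by (8). Thus $C_i(X_n)=0$, and $\rho_i$ has only the permitted poles.

Now let $n=(p-1)m$ and $\kappa=k_i-n$. If $n<-h$, every term of (2) is zero. Otherwise (7) gives $S_i(m)=(p-1)[t^n]G_i$.

If $\kappa\le0$, the denominator of $\rho_i$ takes the value $(n+h)!/(-\kappa)!$ at $m$. So (11) gives the second line of (2).

If $\kappa\ge1$, then (11) gives $[t^n]G_i=(-1)^{\kappa-1}(\kappa-1)!\operatorname{Res}_{z=m}\rho_i$, and (8) gives $[t^n]G_i=s_{i+1}(m)/p$. Combined with $S_i(m)=(p-1)[t^n]G_i$, this is the first line of (2). ∎

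## 6. The normalized functions and their residues

Fix $i$ and $m$, and write
$$\kappa=k_i-(p-1)m,\qquad B=b_i-m,\qquad B'=b_{i+1}-m.$$
By (1), $\kappa+B'=a_i+pB$. Hence
$$\varepsilon_i(m):=\mathbf 1_{\kappa\ge1}+\mathbf 1_{B'\ge0}-\mathbf 1_{B\ge0}$$
is $0$ or $1$. Note that $\varepsilon_i(0)=1$ exactly when $i+1\in J^*$.

Let $\Gamma^*(n)$ be the leading Laurent coefficient of the Gamma function at an integer $n$. It equals $(n-1)!$ for $n\ge1$ and $(-1)^n/(-n)!$ for $n\le0$. The quotient
$$\Pi_i(z)=\Gamma(z-b_i)/\Gamma(z-b_{i+1})$$
is a monic rational function of degree $b_{i+1}-b_i$, whose zeros and poles are integers. At $m$ it has order $\mathbf 1_{B'\ge0}-\mathbf 1_{B\ge0}$ and leading coefficient $\Gamma^*(-B)/\Gamma^*(-B')$.

For any analytic solution define
$$y_i=p^{b_i-b_{i+1}}\rho_i/\Pi_i .$$
The poles of $y_i$ are integers, and the pole at $m$ has order at most $\varepsilon_i(m)$. By (2),
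$$\big((z-m)^{\varepsilon_i(m)}y_i\big)(m)\ \sim\ p^{B-B'}\,\frac{\Gamma^*(1-\kappa)\,\Gamma^*(-B')}{\Gamma^*(-B)}\,S_i(m).\tag{12}$$
Here and below, $\sim$ means equality up to a unit independent of the solution. Put $r_i(m)=\operatorname{Res}_{z=m}y_i$.

**Proposition 6.1.** *Consider the solution attached to $x\in\mathbf M$. If $r_i(m)\ne0$, then at least one of the following holds:*

- *$m\le b_{i+1}$ and $\operatorname{val}r_i(m)\ge w_{i+1}(m)$;*
- *$m>b_i$ and $\operatorname{val}r_i(m)\ge w_i(m)$.*

*In particular, $r_i(m)\in\mathcal O$ for all $m$.*

*Proof.* We may assume $\varepsilon_i(m)=1$, so that (12) computes $r_i(m)$. For $n\ge0$ and $0\le c<p$ we have $(pn+c)!\sim p^nn!$. Since $\kappa+B'=a_i+pB$, this gives
$$(\kappa-1+B')!\sim p^BB!\quad\text{if }B\ge0,\qquad(-\kappa-B')!\sim p^{-B-1}(-B-1)!\quad\text{if }B<0.$$
There are three ways to have $\varepsilon_i(m)=1$. In each we substitute these formulas and (2) into (12).

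(i) If $\kappa\ge1$, $B'\ge0$ and $B\ge0$, then
$$r_i(m)\sim\binom{\kappa-1+B'}{B'}\,p^{-B'-1}\,s_{i+1}(m).$$

(ii) If $\kappa\le0$, $B'\ge0$ and $B<0$, then
$$r_i(m)\sim\binom{-\kappa}{B'}\,p^{-B'-1}\big(s_{i+1}(m)-\alpha_ip^{-\kappa}s_i(m)\big).$$

(iii) If $\kappa\ge1$, $B'<0$ and $B<0$, then
$$r_i(m)\sim\binom{-B'-1}{\kappa-1}\,p^{-B'-1-\kappa}\,s_i(m).$$

The binomial coefficients are integers. By (5),
$$\operatorname{val}\big(p^{-B'-1}s_{i+1}(m)\big)\ge(p-1)B'+a_{i+1}-1,$$
$$\operatorname{val}\big(p^{-B'-1-\kappa}s_i(m)\big)\ge-(p-1)B-a_i .$$
The first bound is $w_{i+1}(m)$ when $B'\ge0$. The second is $w_i(m)$ when $B<0$. ∎

**Proposition 6.2.** *There are $A_i\in\mathbf F^\times$ such that, for the solution attached to any $x\in\mathbf M$,*
$$y_i=y_i^{\rm an}+\sum_m\frac{r_i(m)}{z-m},$$
*where the sum is finite, $y_i^{\rm an}\in\mathcal A$, and $y_i^{\rm an}$ reduces modulo $\varpi$ to the constant $A_i\,\xi_{i+1}(x)$.*

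*Proof.* Put
$$P_i(X)=\prod_{n=-h}^{k_i-1}(X-X_n)\cdot\prod_m\big(X-X_{(p-1)m}\big)^{\mathbf 1_{m\le b_{i+1}}-\mathbf 1_{m\le b_i}}.$$
The multiplicity of $X_{(p-1)m}$ is $\varepsilon_i(m)$ if $(p-1)m\ge-h$, and it is $0$ otherwise by the choice of $h$. So $P_i$ is a distinguished polynomial of degree $h_i$ with simple roots. By (10) and Proposition 5.1,
$$y_i=W_i\,C_i/P_i,$$
with $W_i\in\mathcal O^\times(1+\varpi\mathcal A)$ independent of $x$.

Weierstrass division and partial fractions give
$$C_i/P_i=Q_i+\sum_n\frac{R_n}{X-X_n},\qquad Q_i\in\Lambda,\ R_n\in E.$$
Here $\bar Q_i(0)$ is the coefficient of $X^{h_i}$ in $\bar C_i$. By Proposition 5.1, $R_n=0$ unless $n=(p-1)m$ for some integer $m$. For such $n$, (10) gives
$$\frac{W_iR_n}{X-X_n}=\frac{r_i(m)\,g(z)}{z-m},\qquad\text{with }g\in\mathcal A,\ g(m)=1.$$
By (9) and Proposition 6.1, this differs from $r_i(m)/(z-m)$ by an element of $\varpi\mathcal A$. Hence $y_i^{\rm an}\equiv W_iQ_i(0)$ modulo $\varpi\mathcal A$, and Lemma 4.1 finishes the proof. ∎

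## 7. Proofs of the theorems

Suppose that $\operatorname{cl}(x)\in H^1_f$ and $i+1\notin J^*$. Then $\varepsilon_i(0)=0$, and $S_i(0)=0$ by Lemma 2.1. So $y_i(0)=0$ by (12). By Proposition 6.2, the following sum is integral and
$$A_i\,\xi_{i+1}(x)=\sum_{m\ne0}\frac{r_i(m)}m\ \bmod\varpi.\tag{13}$$

### Proof of Theorem B

If $\eta$ is non-resonant, Proposition 6.1 shows that every term of the sum in (13) lies in $\varpi\mathcal O$. Since $\operatorname{cl}$ is surjective, Proposition 4.2 gives $L(\eta)\subset\langle c_j:j\in J^*\rangle$. By (4) both spaces have dimension $|J|$, so they are equal.

For the remaining claims, write an integer $m$ as $b_i-n$ or as $b_i+1+n$, with $n\ge0$. Then
$$w_i(m)\ge\delta-1+(p-1)n.$$

*Part 1.* The hypothesis gives $|\tau_i|\le p^{\delta-1}-1$. As $\tau_i\notin\mathbf Z$, both $|b_i|$ and $|b_i+1|$ are less than $p^{\delta-1}$. Hence $|m|<p^{\delta-1+n}$. For $m\ne0$ this gives $\operatorname{val}(m)<\delta-1+n\le w_i(m)$.

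*Part 2.* If $b$ is resonant, then for some $i$ and $n$ one of $b_i-n$ and $b_i+1+n$ is a nonzero multiple of $p^{\delta-1+(p-1)n}$. In the box $|b_i|\le R$, only $n=O(\log R)$ can occur. So the upper density is at most
$$2f\sum_{n\ge0}p^{1-\delta-(p-1)n}<3fp^{1-\delta}.$$

*Part 3.* Since $p\le(p-1)^2$, part 1 applies. We have $p\tau_i=k_i+\tau_{i+1}$ and $|\tau_{i+1}|\le p/(p-1)$. So $k_i\ge1$ implies $\tau_i>-1/(p-1)$, and $k_i\le0$ implies $\tau_i\le1/(p-1)$. The fractional part of $\tau_i$ lies in $[\frac2{p-1},\frac{p-2}{p-1}]$. Hence $b_i\ge0$ if and only if $k_i\ge1$, and so $J^*=J$. ∎

### Proof of Theorem C

Let $N=p^{p-1-a_1}$, so $N\ge p$. Take $b_1=N-1$, and $b_j=a_1-p-1$ for $j\ne1$. By (1), $k_1=pN+1$, and the other weights are negative and smaller in absolute value. Thus $J=J^*=\{1\}$, and $L(\eta)$ is a line.

For $j\ne1$ we have $|b_j|<p$ and $|b_j+1|<p$. As in part 1 above, $\operatorname{val}(m)<w_j(m)$ for all $m\ne0$. Also, for $n\ge1$,
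$$\operatorname{val}(N+n)<\operatorname{val}(N)+(p-1)n=w_1(N+n).$$

Let $\operatorname{cl}(x)\in H^1_f$. By Proposition 6.1, equation (13) for $i\ne0,1$ gives $\xi_j(x)=0$ for $j\ne1,2$. For $i=1$, only the term $m=N$ of (13) can be nonzero modulo $\varpi$.

At $i=1$ and $m=N$ we have $\kappa=N+1$, $B=-1$ and $-B'-1=N+p-a_1$. Case (iii) in the proof of Proposition 6.1 gives
$$r_1(N)\sim\binom{N+p-a_1}{N}\,N\,s_1(b_1+1).$$
The binomial coefficient is a unit, because $p\mid N$ and $p-a_1<p$. By Proposition 3.2, equation (13) becomes $\xi_2(x)=A\,\xi_1(x)$ with $A\in\mathbf F^\times$ independent of $x$. Proposition 4.2 finishes the proof. ∎

### Proof of Theorem A

**Step 1: a lattice of rational solutions.** By Proposition 4.2 and the surjectivity of $\operatorname{cl}$, there are $x^{(j)}\in\mathbf M$ with $\xi_i(x^{(j)})=\mathbf 1_{i=j}$. Their classes form a basis of $H^1(G_K,T)$. Let $\mathbf s^{(j)}$ be the attached analytic solutions. For $g=(g_j)\in\mathcal A^f$ put $\mathbf s_g=\sum_jg_j\mathbf s^{(j)}$.

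By (9) and Propositions 6.1 and 6.2, each function $y_i$ of $\mathbf s_g$ is the sum of its polar parts and an element $y_i^{\rm an}(g)\in\mathcal A$, with
$$y_i^{\rm an}(g)\equiv A_i\,g_{i+1}\pmod{\varpi\mathcal A}.$$
As $\mathcal A$ is $\varpi$-adically complete and torsion-free, $g\mapsto(y_i^{\rm an}(g))_i$ is an $\mathcal O$-linear automorphism of $\mathcal A^f$.

Let $\mathcal G$ be the preimage of the constants $\mathcal O^f$. Elements of $\mathcal G$ are constant modulo $\varpi$, and $g\mapsto g(0)$ is an isomorphism $\mathcal G\to\mathcal O^f$. For $g\in\mathcal G$ each $y_i$ is rational, with $y_i(\infty)=y_i^{\rm an}(g)$. So $\mathbf s_g\in\mathcal V$. Proposition 3.2 gives
$$\Phi(\mathbf s_g)\in\mathcal O^f,\qquad\Phi(\mathbf s_g)\equiv g(0)\pmod\varpi.\tag{14}$$

**Step 2: these solutions span $\mathcal V$.** This is the usual Liouville argument for uniqueness in Riemann–Hilbert problems. Let $J_m=\{i:k_i>(p-1)m\}$, so that $|J_m|=\sum_i\varepsilon_i(m)$.

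For $i\in J_m$, (2) imposes the relation $s_{i+1}(m)=\alpha_ip^{1-\kappa}s_i(m)$. These relations are linearly independent, because the numbers $\kappa$ are not all $1$. So for all elements of $\mathcal V$, the vector $S(m)$ lies in a fixed space of dimension at most $f-|J_m|$.

Also, $S(m)=0$ implies $s(m)=0$. If $J_m\ne\emptyset$, the relations force $s_i(m)=0$ for $i\in J_m$, and then for all $i$. If $J_m=\emptyset$, it follows because the numbers $\kappa$ are not all $0$. Hence an element of $\mathcal V$ is determined by its vector $(y_i)$.

Take any $f$ elements of $\mathcal V$, and let $Y$ be the matrix whose columns are their vectors $(y_i)$. The matrix
$$\hat Y_m=\operatorname{diag}\big((z-m)^{\varepsilon_i(m)}\big)\,Y$$
is regular at $m$. By (12), its value there has corank at least $|J_m|$. So $\det\hat Y_m$ vanishes to order at least $|J_m|$, and $\det Y$ is regular at $m$. Since $\det Y$ is rational, has no poles, and is bounded at infinity, it is constant.

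Now take for $Y$ the matrix coming from a basis of $\mathcal G$. Then $\det Y=\det Y(\infty)\ne0$. By Cramer's rule and the previous paragraph, every element of $\mathcal V$ is a linear combination of the columns with constant coefficients. So $g\mapsto\mathbf s_g$ identifies $\mathcal G[1/p]$ with $\mathcal V$. By (14), $\Phi$ is an isomorphism and $\Phi^{-1}(\mathcal O^f)=\mathcal G$.

For this $Y$, the function $\det\hat Y_0$ vanishes at $0$ to order exactly $|J|$. So $\hat Y_0(0)$ has corank at most $|J|$. By (12) its kernel contains $\mathcal V_0$. Hence $\dim\mathcal V_0\le|J|$.

**Step 3: the crystalline classes.** For $g\in\mathcal G$ put $x_g=\sum_jg_j(0)x^{(j)}$. The map $g\mapsto\operatorname{cl}(x_g)$ is an isomorphism $\mathcal G\to H^1(G_K,T)$. The solution $\mathbf s_g$ and the element $x_g$ have the same numbers $s_i(0)$.

By Lemma 2.1, the preimage of $H^1_f$ lies in $\mathcal G\cap\mathcal V_0$. This preimage is saturated of rank $|J|$, so by Step 2 it equals $\mathcal G\cap\mathcal V_0$. By Proposition 4.2 and (14), the reduction of $\operatorname{cl}(x_g)$ has coordinates $\Phi(\mathbf s_g)\bmod\varpi$ in the basis $(c_j)$, up to a fixed nonzero scalar. This proves Theorem A. ∎
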